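# Critical exponents of quantum long-range O(N) models at higher order in ε and in 1/N

Claude

*Autonomous unpublished manuscript*

## Abstract

The exponents $z$ and $\nu$ of quantum $O(N)$ ferromagnets with couplings $r^{-d-\sigma}$ vary continuously between the mean-field and short-range regimes. In the expansion about the upper critical dimension, $z$ was known to order $\epsilon^2$ and $\nu$ to order $\epsilon$. We obtain $z$ to order $\epsilon^3$ and $\nu$ to order $\epsilon^2$ for every $N$, and evaluate the coefficients in $d=1$ and $d=2$. We also derive the $1/N$ corrections to both exponents throughout the interacting region. For the inverse-square chain they are $z=\frac12+0.0650/N$ and $1/\nu=\frac12+0.4551/N$. For rotor chains with $N\ge3$ we give both exponents in closed form at first order in $2-\sigma$. The three expansions agree where they overlap. They show that the effective dimension relation for $\nu$ is not exact, and they determine its leading error.

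## I. Introduction

Trapped ions and other atomic platforms realize quantum magnets whose couplings decay as a tunable power of the distance [1]. These couplings are long-range (LR) in space but local in time. The critical point is therefore anisotropic, with a dynamical exponent $z$ that depends on the decay.

Defenu, Trombettoni and Ruffo [2] mapped the phase diagram of these models with a truncated functional renormalization group (FRG). They estimated $z$ from the truncated flow, and $\nu$ from a correspondence with short-range (SR) models in an effective dimension. The method covers all $d$, $\sigma$ and $N$, but has no small parameter. Monte Carlo results for the Ising case have since appeared [3].

The controlled results are of low order. Near the upper critical dimension, $\nu$ is known at one loop [4] and $z$ at two loops [5,6]. A recent double expansion about $d=3$, $\sigma=2$ reaches the same orders [7]. The limit $N=\infty$ is the quantum spherical model [8]. For the Ising chain, Rong [9] has found the slopes of $z$ and $\nu$ at the SR boundary. Classical LR models are much better understood, with $\nu$ known at two loops since 1972 [10] and now at three [11]. The obstacle in the quantum case is that the massless one-loop bubble is no longer a pure power.

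We deal with this by expanding the bubble in a rapidly convergent angular series. This leads to the following results.

1. Equations (16) and (17) give $\nu$ at two loops and $z$ at three loops for all $N$. Each is one order beyond Refs. [4–7].
2. Equation (26) gives both exponents at order $1/N$, with no expansion in $d$ or $\sigma$.
3. Equation (21) gives both exponents for rotor chains near $\sigma=2$, correcting the $N$-independent asymptotics proposed in Ref. [2].

To our knowledge these results are new. The methods are standard: infrared rearrangement [12], the $1/N$ expansion [13,14], which has also been applied to Lifshitz points [15], and the sigma model [16,17]. The derivations are those of renormalized perturbation theory, and we do not claim a mathematical construction of the fixed point. The numerical constants come from short quadrature rules, specified below and evaluated by hand.

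Section II defines the models and Section III treats the bubble. Section IV derives the exponents at finite $N$, Section V treats large $N$, and Section VI concludes.

## II. Long-range models

We consider $N$-component unit rotors on a $d$-dimensional lattice,

$$
H=-\frac12\sum_{i\ne j}\frac{J}{r_{ij}^{\,d+\sigma}}\,\mathbf n_i\cdot\mathbf n_j+\frac\Gamma2\sum_i\mathbf L_i^2,\qquad J>0. \tag{1}
$$

The case $N=1$ stands for the transverse-field Ising model. At zero temperature the correlation length diverges as $\xi\propto|\Gamma-\Gamma_c|^{-\nu}$ and the gap closes as $\xi^{-z}$.

For $\sigma<2$ and $d>3\sigma/2$ the exponents are $z=\sigma/2$ and $\nu=1/\sigma$. For $N\ge2$ there is no ordered phase when $d\le\sigma/2$. According to Sak's criterion [17], SR behavior returns at $\sigma_*=2-\eta_{\rm SR}$. We study the interacting LR region between these boundaries, in terms of

$$
D=\frac{2d}{\sigma},\qquad \epsilon=3-D. \tag{2}
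$$

## III. Field theoretical representation

### A. Action and scaling

The critical theory is [4,6]

$$
\mathcal S=\int d\tau\,d^dx\left[\tfrac12(\partial_\tau\varphi)^2+\tfrac12\varphi(-\Delta)^{\sigma/2}\varphi+\tfrac12m\varphi^2+\tfrac{\lambda}{4!}(\varphi^2)^2\right]. \tag{3}
$$

Its massless propagator is $G=(\omega^2+E^2)^{-1}$, with $E=|k|^{\sigma/2}$. For $\sigma<2$ the term $k^2$ is irrelevant. The term $|k|^\sigma$ is not renormalized, because counterterms are polynomial [6].

At the scale $E=\mu$ the inverse propagator thus behaves as $K\omega^2+\mu^2+Z_mm$. At the fixed point $K\propto\mu^{-\eta_K}$ and $Z_m\propto\mu^{\eta_m}$. Balancing the three terms gives

$$
z=\frac\sigma2\left(1+\frac{\eta_K}{2}\right),\qquad \frac1\nu=\frac\sigma2\,(2-\eta_m). \tag{4}
$$

We put $\omega=E\tan\theta$ and write $\langle f\rangle=\frac2\pi\int_0^{\pi/2}f\,d\theta$ for even functions of $\theta$. Momentum integrals carry the usual factors of $2\pi$, and $p$ denotes $(\omega,k)$. Let $\Omega_d$ be the area of the unit sphere and $a=\Omega_d/[2\sigma(2\pi)^d]$, so that $\int_k=4a\int dE\,E^{D-1}$. A change of variables gives

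$$
\int_p\left\{G^2,\ \tfrac12\partial_\omega^2G,\ \frac{G}{E^2}\right\}F(E)f(\theta)
=a\int\frac{dE\,F(E)}{E^{1+\epsilon}}\,\Big\{\langle w_1f\rangle,\ \langle w_2f\rangle,\ 2\langle f\rangle\Big\}, \tag{5}
$$

where $w_1=1+\cos2\theta$ and $w_2=-\cos2\theta-\cos4\theta$. Note that $\langle w_1\rangle=1$ and $\langle w_2\rangle=0$.

### B. The bubble

After the frequency integration, the bubble $B=G*G$ is

$$
B(\omega,k)=\int_q\frac{1}{2E_1E_2}\,\frac{S}{\omega^2+S^2}\equiv a\,E^{-\epsilon}\,b(\theta). \tag{6}
$$

Here $E_1=|q|^{\sigma/2}$, $E_2=|k+q|^{\sigma/2}$ and $S=E_1+E_2$. Set $E=1$, $W=S+1$ and $x=(S-1)/W$. Subadditivity gives $S\ge1$, so $0\le x<1$. The Poisson kernel gives

$$
\frac{S}{\tan^2\theta+S^2}=\frac1W+\frac{2}{W^2}\sum_{n\ge1}(-x)^{n-1}\cos2n\theta .
$$

Therefore

$$
b=b_0+\sum_{n\ge1}(-1)^{n-1}b_n\cos2n\theta,\qquad
b_0=\frac1a\int_q\frac{1}{2E_1E_2W},\qquad
b_n=\frac1a\int_q\frac{x^{n-1}}{E_1E_2W^2}. \tag{7}
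$$

Only $b_0=1/\epsilon+\beta$ has a pole at $\epsilon=0$. Three finite averages will be needed:

$$
\begin{aligned}
A&=\langle w_1(b-1/\epsilon)\rangle=\beta+\tfrac12b_1,\\
C&=-2\langle w_2b\rangle=b_1-b_2,\\
M&=\langle w_2(b-1/\epsilon)^2\rangle=-\beta C-\tfrac14b_1^2+\tfrac12\sum_{n\ge1}b_n(b_{n+1}-b_{n+2}).
\end{aligned} \tag{8}
$$

We also need $C'=dC/d\epsilon$ at fixed $d$.

### C. The constants in $d=1$ and $d=2$

By Eq. (7), $C=(2/a)\int_q(E_1E_2W^3)^{-1}$. At $\epsilon=0$ this integrand defines a scale-invariant, permutation-symmetric measure on triangles of momenta. Rescale the three energies to $(t,1,y)$ with $t<1<y$, and let $W=1+t+y$. The external line can be any of the three sides, and each choice contributes the same measure $d\rho$, with $0<t<1$:

$$
\begin{aligned}
d=1:&\quad d\rho=\frac{8t\,dt}{yW^3},&& y^3=1+t^3,\\
d=2:&\quad d\rho=\frac{16\,t\,dt\,d\psi}{\pi yW^3},&& y^3=1+t^3+2t^{3/2}\cos\psi,\quad 0<\psi<\tfrac\pi2+\arcsin\tfrac{t^{3/2}}2 .
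\end{aligned} \tag{9}
$$

In terms of the fractions $(e_1,e_2,e_3)=(t,1,y)/W$,

$$
b_n=\int d\rho\sum_i\frac{(1-2e_i)^{n-1}}{2e_i},\qquad
\beta=\int\Big[d\rho\sum_i\frac1{4e_i^2}-\frac{dt}{t}\Big],
$$
$$
C=3\int d\rho,\qquad C'=\int d\rho\Big[1+\sum_i(1-3e_i)\ln e_i\Big]. \tag{10}
$$

The subtraction in $\beta$ removes the region $E_1\simeq E_2\to\infty$, which produces the pole $1/\epsilon$.

To obtain $C'$, note that for $\epsilon\neq0$ the measure has degree $-2\epsilon$, so that $C=\int d\rho\,(t^{2\epsilon}+1+y^{2\epsilon})$. At fixed side lengths, $d\rho\propto\sigma/(tyW^3)$. Each energy varies as $dE/d\epsilon=\frac13E\ln E$, and $d\ln\sigma/d\epsilon=\frac13$. Differentiating gives the last formula in Eq. (10).

For $d=1$ we used five Gauss–Legendre nodes in $t$, integrating the endpoint logarithms in $C'$ exactly. For $d=2$ we used six nodes in $\sqrt t$ and the five-point rule in $\psi$ on the symmetrized interval. As a test, both rules reproduce the star-triangle integral

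$$
3\int\frac{d\rho}{e_1e_2e_3}=\frac{8d\,\pi^{d/2}}{3\Omega_d}\left[\frac{\Gamma(d/6)}{\Gamma(d/3)}\right]^3
$$

to three parts in $10^5$. In the sum for $M$ it suffices to set $b_n=1/n$ for $n\ge7$.

**Table I.** Constants at $\epsilon=0$. The last digit may be uncertain.

| $d$ | $\beta$ | $b_1$ | $b_2$ | $b_3$ | $b_4$ | $b_5$ | $b_6$ |
|---|---|---|---|---|---|---|---|
| 1 | 0.1191 | 1.0874 | 0.5257 | 0.3384 | 0.2509 | 0.2001 | 0.1667 |
| 2 | 0.0771 | 1.0540 | 0.5166 | 0.3374 | 0.2513 | 0.2005 | 0.1669 |

| $d$ | $A$ | $C$ | $C'$ | $M$ |
|---|---|---|---|---|
| 1 | 0.6628 | 0.5617 | 0.1084 | −0.2166 |
| 2 | 0.6041 | 0.5374 | 0.0979 | −0.1814 |

## IV. The critical exponents

### A. Expansion about the upper critical dimension

The subtracted ultraviolet poles do not depend on the infrared regulator [12]. We therefore set the external momenta to zero and impose $E>\mu$ on the outer loop of each graph, and on every loop of a bubble chain. Shrinking a divergent subgraph then leaves a lower-order graph with the same regulator.

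By Eq. (5), the two basic vertex integrals are

$$
I_1=\int_{E>\mu}G^2=\frac{a\mu^{-\epsilon}}{\epsilon},\qquad
I_2=\int_{E>\mu}G^2B=\frac{a^2\mu^{-2\epsilon}}{2\epsilon}\left(\frac1\epsilon+A\right). \tag{11}
$$

With the usual $O(N)$ factors [18], the four-point vertex and the mass insertion are

$$
\frac{\Gamma_4}{\lambda}=1-\frac{N+8}{6}\lambda I_1+\lambda^2\left[\frac{N^2+6N+20}{36}I_1^2+\frac{5N+22}{9}I_2\right],
$$
$$
Z_m=1-\frac{N+2}{6}\lambda I_1+\lambda^2\left[\frac{(N+2)^2}{36}I_1^2+\frac{N+2}{6}I_2\right].
$$

Through three loops, the frequency-dependent part of the self-energy is

$$
-\frac{N+2}{18}\lambda^2\,G*B+\frac{(N+2)(N+8)}{108}\lambda^3\,G*B^2 .
$$

We route the external frequency through the single line $G$ and cut off that line. The coefficient of $\omega^2$ is then given by the second entry of Eq. (5). Subgraphs containing the differentiated line converge, and the double pole of $B^2$ drops out because $\langle w_2\rangle=0$.

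Let $u_0=\lambda a\mu^{-\epsilon}/6$. Using $\langle w_2b^2\rangle=M-C/\epsilon$, we find

$$
\begin{aligned}
\ln\frac{\Gamma_4}{\lambda}&=-\frac{N+8}{\epsilon}u_0+\left[\frac{(N+8)^2}{2\epsilon^2}+\frac{2(5N+22)A}{\epsilon}\right]u_0^2,\\
\ln Z_m&=-\frac{N+2}{\epsilon}u_0+(N+2)\left[\frac{N+8}{2\epsilon^2}+\frac{3A}{\epsilon}\right]u_0^2,\\
\ln K&=\frac{(N+2)C}{2\epsilon}u_0^2+\frac{2(N+2)(N+8)}{3\epsilon}\left(M-\frac C\epsilon\right)u_0^3 .
\end{aligned} \tag{12}
$$

Rescaling time to restore $K=1$ multiplies the coupling by $K^{-1/2}$. The running coupling is therefore $u=u_0(\Gamma_4/\lambda)K^{-1/2}$, so that $u_0=u+(N+8)u^2/\epsilon+\dots$

Now differentiate with respect to $\ell=-\ln\mu$, using $du_0/d\ell=\epsilon u_0$. All poles cancel, leaving

$$
\frac{du}{d\ell}=\epsilon u-(N+8)u^2+Pu^3,\qquad P=4(5N+22)A-\tfrac12(N+2)C, \tag{13}
$$
$$
\eta_m=(N+2)(u-6Au^2),\qquad \eta_K=(N+2)\left[Cu^2+2(N+8)Mu^3\right]. \tag{14}
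$$

The infrared-stable fixed point is

$$
u_*=\frac{\epsilon}{N+8}+\frac{P\,\epsilon^2}{(N+8)^3}+O(\epsilon^3). \tag{15}
$$

In the leading term of $\eta_K$ the constant $C$ must be kept to first order in $\epsilon$. Equation (4) then gives

$$
\sigma\nu=1+\frac{N+2}{2(N+8)}\,\epsilon+\frac{(N+2)\left[(N+2)(N+8-C)+4(7N+20)A\right]}{4(N+8)^3}\,\epsilon^2+O(\epsilon^3), \tag{16}
$$

$$
\frac{2z}{\sigma}=1+\frac{N+2}{2(N+8)^2}\left\{C\epsilon^2+\left[C'+2M+\frac{2CP}{(N+8)^2}\right]\epsilon^3\right\}+O(\epsilon^4). \tag{17}
$$

All constants here are taken at $\epsilon=0$.

The SR theory provides a check of the whole calculation. For $\sigma=2$ the bubble is $b=\epsilon^{-1}(2\cos\theta)^\epsilon[1+O(\epsilon^2)]$. Hence $A=\frac12$, $C=\frac12+\frac\epsilon8$ and $M=-\frac18$. In that case $k^2$ is renormalized like $\omega^2$, so $K^{-1/2}$ becomes $K^{-2}$ and the last term of $P$ is multiplied by four. Equations (13)–(15) then give

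$$
\gamma_{\rm SR}=1+\frac{(N+2)\epsilon}{2(N+8)}+\frac{(N+2)(N^2+22N+52)\epsilon^2}{4(N+8)^3},
$$
$$
\eta_{\rm SR}=\frac{(N+2)\epsilon^2}{2(N+8)^2}\left[1+\left(\frac{6(3N+14)}{(N+8)^2}-\frac14\right)\epsilon\right].
$$

These are the known Wilson–Fisher series [18].

### B. Values and the effective dimension relation

**Table II.** Coefficients of $\sigma\nu=1+\nu_1\epsilon+\nu_2\epsilon^2$ and $2z/\sigma=1+z_2\epsilon^2+z_3\epsilon^3$. The columns $\nu_2$ and $z_3$ are new.

| $d$ | $N$ | $\nu_1$ | $\nu_2$ | $z_2$ | $z_3$ |
|---|---|---|---|---|---|
| 1 | 1 | 1/6 | 0.0997 | 0.01040 | 0.01216 |
| 1 | 2 | 1/5 | 0.1279 | 0.01123 | 0.01232 |
| 1 | 3 | 5/22 | 0.1511 | 0.01161 | 0.01184 |
| 2 | 1 | 1/6 | 0.0932 | 0.00995 | 0.01093 |
| 2 | 2 | 1/5 | 0.1200 | 0.01075 | 0.01110 |
| 2 | 3 | 5/22 | 0.1422 | 0.01110 | 0.01069 |

For the Ising chain the leading term is $z-\sigma/2=0.0312\,(3\sigma/2-1)^2$. This agrees with the coefficient $0.0311$ of Refs. [6,9], whose stated precision is about one percent.

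The hardest test is at the far end of the LR region, $\sigma=\sigma_*$. There $z$ should equal 1 and $\nu$ should take its SR value [19]. Table III evaluates the two series of Table II at this point, with no resummation or fitting.

**Table III.** Exponents at $\sigma_*$. The FRG values are those at $\sigma=2$ in Ref. [2], whose column labels we read as space-time dimensions.

| $(d,N)$ | $z$ to $\epsilon^2$ | $z$ to $\epsilon^3$ | $1/\nu$ to $\epsilon$ | $1/\nu$ to $\epsilon^2$ | $1/\nu$, FRG | $1/\nu_{\rm SR}$ |
|---|---|---|---|---|---|---|
| (1,1) | 0.906 | 0.975 | 1.336 | 1.058 | 0.948 | 1 |
| (2,1) | 0.991 | 1.0005 | 1.692 | 1.575 | 1.543 | 1.587 |
| (2,2) | 0.991 | 1.0003 | 1.646 | 1.506 | 1.417 | 1.489 |
| (2,3) | 0.991 | 1.0005 | 1.610 | 1.454 | 1.327 | 1.405 |

The new terms reduce the error in every case. In $d=2$ the result for $\nu$ is also closer than the FRG value. For the chain, where $\epsilon=13/7$, the two are about equally accurate. The series are presumably asymptotic, so this comparison does not provide an error bound.

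The effective dimension relation of Ref. [2] states that $\sigma\nu=\gamma_{\rm SR}(d_{\rm SR})$, with $d_{\rm SR}=(2-\eta_{\rm SR})(d+z)/\sigma$. Supply it with the correct $z$. Then

$$
4-d_{\rm SR}=\epsilon+2\eta_{\rm SR}-\tfrac12\eta_K+O(\epsilon^3).
$$

Inserting this into the series for $\gamma_{\rm SR}$ reproduces Eq. (16) with $A$ replaced by $\frac12$. The error of the relation is therefore

$$
\sigma\nu-\gamma_{\rm SR}(d_{\rm SR})=\frac{(N+2)(7N+20)}{(N+8)^3}\left(A-\tfrac12\right)\epsilon^2+O(\epsilon^3). \tag{18}
$$

For the Ising model this is $0.018\,\epsilon^2$ in $d=1$ and $0.012\,\epsilon^2$ in $d=2$. The relation underestimates $\nu$ at second order, by a small amount.

### C. The rotor chain near $\sigma=2$

Let $d=1$, $N\ge3$ and $\delta=2-\sigma\ll1$. The transition now occurs at weak fluctuations and is described by the sigma model

$$
\mathcal S=\frac12\int d\tau\,dx\left[K_\tau(\partial_\tau\mathbf n)^2+K_x(\partial_x\mathbf n)^2\right]
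+\frac J4\int d\tau\!\int_{|x-x'|>l}\!dx\,dx'\,\frac{|\mathbf n(x)-\mathbf n(x')|^2}{|x-x'|^{1+\sigma}}, \tag{19}
$$

with a short-distance cutoff $l$. We adapt Sak's treatment of the classical model [17]. A related flow with a damping term was studied in Ref. [20].

Define $g=1/(2\pi\sqrt{K_\tau K_x})$ and $j=Jl^\delta/K_x$, both small. Increasing $\ln l$ by $d\ell$ has three effects at leading order.

- Each transverse component acquires a variance $g\,d\ell$. This multiplies both stiffnesses by $1-(N-2)g\,d\ell$ [16].
- The same fluctuations shorten the two distant spins in the LR term. This multiplies $J$ by $1-(N-1)g\,d\ell$.
- Bonds of length between $l$ and $le^{d\ell}$ become local. Their gradient expansion adds $Jl^\delta d\ell$ to $K_x$.

The resulting flow is

$$
\frac{dg}{d\ell}=g\left[(N-2)g-\frac j2\right],\qquad \frac{dj}{d\ell}=j\,(\delta-g-j). \tag{20}
$$

The velocity $\sqrt{K_x/K_\tau}$ grows at the rate $j/2$, so $z=1-j_*/2$. The critical point is $g_*=\delta/(2N-3)$, $j_*=2(N-2)g_*$. Its eigenvalues $\Lambda$ solve

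$$
\Lambda^2+(N-2)g_*\Lambda-(N-2)(2N-3)g_*^2=0,
$$

and the positive root is $1/\nu$. Hence, up to $O(\delta^2)$,

$$
z=1-\frac{N-2}{2N-3}\,\delta,\qquad
\frac1\nu=\frac{\sqrt{(N-2)(9N-14)}-(N-2)}{2(2N-3)}\,\delta. \tag{21}
$$

For $N=3$ this gives $z=1-\delta/3$ and $1/\nu=(\sqrt{13}-1)\delta/6\simeq0.434\,\delta$. Reference [2] proposed $(z\nu)^{-1}\simeq\delta/2$ for all $N\ge2$, assuming anomalous dimensions to be subleading. They enter at the same order, and that slope is recovered only as $N\to\infty$.

## V. Beyond the spherical model

### A. The exponents at order $1/N$

Let $1<D<3$ and $\sigma<2$. We impose the rotor constraint, written as $\varphi^2=N/g_0$, with a multiplier whose saddle-point value is $r$. Let $G_r=(\omega^2+E^2+r)^{-1}$ and $B_r=G_r*G_r$. The first corrections to the critical self-energy and to the ground-state energy density are contained in [13,14]

$$
\Sigma=\frac2N\,G*\frac1B,\qquad
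f=\frac N2\int_p\ln G_r^{-1}-\frac{Nr}{2g_0}+\frac12\int_p\ln B_r . \tag{22}
$$

By Eq. (5), the coefficient of $\omega^2$ in $\Sigma$ is $\eta_K\int dE/E$, with

$$
\eta_K=\frac2N\left\langle\frac{w_2}{b}\right\rangle . \tag{23}
$$

We extract $\nu$ from $f$. Put $X=\int_p(G_r-G)$, which is proportional to $-r^{(D-1)/2}$, and $h=1/g_c-1/g_0$. The leading saddle point is $X=-h$. Its singular energy is

$$
f_0=\frac N2\,\frac{D-1}{D+1}\,rh\ \propto\ h^{(D+1)/(D-1)} .
$$

The correction to this exponent comes from a logarithm in the last term of Eq. (22). For $E\gg\sqrt r$, either both lines of the bubble are hard or one is soft. Expanding in each region gives

$$
B_r=B+r\dot B+2XG_r+Y\,\partial_\omega^2G+\dots \tag{24}
$$

The hard region contributes the convergent integral

$$
\dot B(p)=-\int_{p'}G(p')^2\left[G(p+p')+G(p-p')-2G(p)\right]\equiv aE^{-2-\epsilon}\,\dot b(\theta).
$$

The soft regions contribute $X$ and the singular part $Y$ of $\int_p\omega^2G_r$. Integration by parts in $\omega$ gives $dY/dr=-X/2$, so $Y=-rX/(D+1)$.

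The terms omitted in Eq. (24) have dimension above $D+1$ and cannot produce a logarithm. In particular, the spatial analogue of $Y$ has dimension $D-1+4/\sigma$. In $\ln B_r$, the term linear in $r$ shifts $g_c$, and pure powers of $X$ give contributions analytic in $h$. The logarithm comes from the terms proportional to $rX$:

$$
\frac12\int_p\ln B_r\ \supset\ -rX\int_p\left[\frac{G^2}{B}+\frac{G\dot B}{B^2}+\frac{\partial_\omega^2G}{2(D+1)B}\right]
=\frac N2\,rh\left[\kappa+\frac{\eta_K}{D+1}\right]\int_{\sqrt r}\frac{dE}{E},
$$

where Eq. (5) gives

$$
\kappa=\frac2N\left\langle\frac{w_1}{b}+\frac{2\dot b}{b^2}\right\rangle . \tag{25}
$$

Since $\ln\sqrt r=\ln h/(D-1)$ up to a constant, the singular energy scales as $h^{2-\alpha}$ with

$$
2-\alpha=\frac{D+1}{D-1}-\frac{(D+1)\kappa+\eta_K}{(D-1)^2}.
$$

Hyperscaling, $2-\alpha=\nu(d+z)$, now gives

$$
z=\frac\sigma2+\frac\sigma4\,\eta_K,\qquad
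\frac1\nu=d-\frac\sigma2+\frac\sigma2\left(\kappa+\frac{\eta_K}{2}\right), \tag{26}
$$

up to $O(1/N^2)$. When $(D+1)/(D-1)$ is an integer, the singular energy mixes with an analytic term, as it does in the SR model [14]. Equation (26) is regular at these values and holds there by continuity.

The correction to $z$ is always positive. Equation (6) makes $b$ a Stieltjes function of $\omega^2$, so $1/b$ is a complete Bernstein function [21]. It grows as $|\omega|^\epsilon$ with $\epsilon<2$. It is therefore a constant plus a nonzero positive superposition of the functions $\omega^2/(\omega^2+S^2)$. The constant does not contribute to Eq. (23), and the Poisson series gives

$$
\left\langle w_2\,\frac{\omega^2}{\omega^2+S^2}\right\rangle=\frac{2S}{(1+S)^3}>0 .
$$

Thus $z>\sigma/2$ at order $1/N$ throughout the interacting region.

### B. The inverse-square chain

For $d=\sigma=1$ the bubble is elementary. Take $k=1$.

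For $-1<q<0$ use the variable $v=E_2-E_1$. Then $S^2=2-v^2$ and $dq/(E_1E_2)=2\,dv/S$. In each of the two outer regions the energies are $\sinh\chi$ and $\cosh\chi$. Then $S=e^\chi$ and $dq/(E_1E_2)=2\,d\chi$. With $c=\cos\theta$ this gives

$$
b=2\theta\cot\theta+2T,\qquad T=\frac12\int_{-1}^1\frac{dv}{\omega^2+2-v^2}=\frac{c\,\operatorname{arsinh}c}{\sqrt{1+c^2}} . \tag{27}
$$

To find $\dot b$, apply $\sum_i(2E_i)^{-1}\partial_{E_i}$ to the integrand of Eq. (6) and drop the power divergences at $E_i\to0$. This is equivalent to the subtraction in $\dot B$.

Put $s=1+\omega^2$ and $V=1-v^2$. In the outer regions the integrand is a total derivative, and they contribute $(1-\omega^2)/s^2$. The inner region contributes the finite part

$$
\int_{-1}^1dv\left[\frac{s-2-V}{V(s+V)^2}-\frac{2}{V^2(s+V)}\right]=\frac{1-2T}{s}-\frac{2\omega^2(T+1/s)}{s(s+1)} .
$$

The sum is

$$
\dot b=\frac{4c^2(c^4-T)}{1+c^2}. \tag{28}
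$$

The trapezoidal rule with step $\pi/12$ and Euler–Maclaurin end corrections gives $N\eta_K=0.2600$ and $N\kappa=0.7802$. Hence

$$
z=\frac12+\frac{0.0650}{N},\qquad \frac1\nu=\frac12+\frac{0.4551}{N}. \tag{29}
$$

The effective dimension relation would require the SR value $N\kappa=8/\pi^2=0.8106$, found below. It therefore fails at order $1/N$ as well.

### C. Matching the three boundaries

*Upper critical dimension.* Expanding $1/b$ about its pole gives $N\eta_K=C\epsilon^2+(C'+2M)\epsilon^3$, in agreement with Eq. (17).

The pole part of $\dot b$ is $w_1/\epsilon$. Moreover, $-\langle\dot b\rangle$ is the same two-loop integral as $\langle w_1b\rangle$ with a different line held fixed. Its pole is then infrared and changes sign, so $\langle\dot b\rangle=1/\epsilon-A+O(\epsilon)$. Equation (25) becomes $N\kappa=6\epsilon-14A\epsilon^2$, in agreement with Eq. (16).

*Lower critical dimension.* For $d=1$ and $\delta\to0$, soft lines produce poles in $\delta$:

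$$
\int G\simeq\frac{4a}{\delta},\qquad \int\omega^2G^2\simeq\frac{2a}{\delta},\qquad \int k^2G^2\simeq\frac{2a}{3\delta}.
$$

Expanding the hard line to second order gives

$$
b\simeq\frac8\delta\cos^2\theta,\qquad \dot b\simeq-\frac8\delta\cos^4\theta\left(1+\tfrac43\sin^2\theta\right).
$$

Thus $\eta_K=\delta/(2N)$ and $\kappa=-\delta/(3N)$, so that

$$
z=1-\frac\delta2+\frac{\delta}{4N},\qquad \frac1\nu=\frac\delta2-\frac{\delta}{12N}.
$$

These are exactly the large-$N$ expansions of Eq. (21), which was derived independently.

*Short-range boundary.* For $d=2$ and $\sigma\to2$ one has $b=\pi\cos\theta$ and $\dot b=0$. Then $\eta_K=8/(3\pi^2N)=\eta_{\rm SR}$ and $\kappa=8/(\pi^2N)$. At $\sigma=2-\eta_{\rm SR}$, Eq. (26) gives $z=1$ and $1/\nu=1+32/(3\pi^2N)$, the known SR values [13]. At this order the LR exponents therefore join the SR ones at Sak's boundary, rather than at $\sigma=2$ as proposed in Ref. [7].

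## VI. Conclusions

We have extended the $\epsilon$ expansion of both exponents of quantum LR $O(N)$ models by one order. We have also obtained their $1/N$ corrections across the interacting region, and their leading behavior for rotor chains near $\sigma=2$. The large-$N$ formulas match the two finite-$N$ expansions and the known SR limit.

These results provide controlled benchmarks for the FRG estimates of Ref. [2] and for simulations. They show that the effective dimension relation is a good approximation, with the leading error given by Eq. (18).

We have not computed $\nu$ at order $\epsilon^3$, which requires the tetrahedron graph and several other three-loop integrals. The $N=2$ chain near its SR boundary, where vortices matter, also lies outside the present treatment.
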